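\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Schr\"odinger evolutions and convex weights]{Logarithmic convexity of Schr\"odinger evolutions with arbitrary convex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the norms $\|e^{\phi}u(t)\|_2$ of a free Schr\"odinger solution in $\Rn$ are logarithmically convex, up to a factor $N^n$ with $N$ absolute, for every convex $\phi$. Neither the convexity of $\phi$ nor the exponential growth of the factor can be removed. The estimate extends to equations with bounded potentials.
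\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

The aim of this note is to find the weights $e^\phi$ for which $\|e^\phi u(t)\|_2$ is a logarithmically convex function of time, when $u$ solves
\begin{equation}\label{eq}
\p_tu=i(\Delta u+V(x,t)u)\quad\text{in }\Rn\times[0,T].
\end{equation}
Solutions belong to $C([0,T]:L^2(\Rn))$, and $\widehat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$. Every inequality below is asserted when the norms on its right hand side are finite.

Our starting point is the following theorem of Escauriaza, Kenig, Ponce and Vega \cite{EKPV1}, which was motivated by Hardy's uncertainty principle.

\medskip
(A) {\it Let $u(t)=e^{it\Delta}u_0$, $\alpha,\beta>0$, $0<t<T$, and let $\Phi(x)=\lambda\cdot x$ or $\Phi(x)=|x|^2$. Then, with $M=1$,
\begin{align}
\|e^{\Phi(\frac{x}{\alpha t+\beta})}u(t)\|_2&\le M\,\|e^{\Phi(\frac x\beta)}u_0\|_2^{1-\theta_T}\,\|e^{\Phi(\frac{x}{\alpha T+\beta})}u(T)\|_2^{\theta_T},\label{A1}\\
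\|e^{\Phi(\frac{x}{\alpha t+\beta})}u(t)\|_2&\le M\,\|e^{\Phi(\frac x\beta)}u_0\|_2^{1-\theta_\infty}\,\|e^{\Phi(\frac{2\xi}{\alpha})}\widehat u_0\|_2^{\theta_\infty},\label{A2}
\end{align}
where $\theta_T=\frac{t(\alpha T+\beta)}{T(\alpha t+\beta)}$ and $\theta_\infty=\frac{\alpha t}{\alpha t+\beta}$.}
\medskip

The same paper treats $\Phi=|x|^p$, $1<p\le2$, and sums of powers of the coordinates, with $M$ depending on the exponents. For potentials, the basic estimate is due to Kenig, Ponce and Vega \cite{KPV}; see also \cite[Lemma 3]{EKPV1}.

\medskip
(B) {\it There is $\epsilon_0>0$ such that, if $\|V\|_{L^1([0,T]:L^\infty)}\le\epsilon_0$, $\lambda\in\Rn$, and $u\in C([0,T]:L^2)$ solves $\p_tu=i(\Delta+V)u+F$, then
\[
\sup_{[0,T]}\|e^{\lambda\cdot x}u(t)\|_2\le c_n\Big(\|e^{\lambda\cdot x}u(0)\|_2+\|e^{\lambda\cdot x}u(T)\|_2+\int_0^T\|e^{\lambda\cdot x}F(t)\|_2\,dt\Big).
\]}

Later, the authors of \cite{EKPV1} proved the Gaussian case of \eqref{A1} for a class of bounded potentials \cite{EKPV2}. They also found the largest Gaussian weight admissible at the intermediate times for a given $T$ \cite{EKPV3}, and studied the weights $e^{\gamma|x|^p}$ with potentials \cite{EKPV4}. Pointwise consequences of the Gaussian estimates appear in \cite{KOR}.

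These results rest on two methods. The first writes $e^{2\phi}$, up to constants, as the Laplace transform of a positive measure. This is already impossible for $\phi=|x|$ when $n\ge2$: the measure would be finite and supported in $|\lambda|\le2$, and the spherical means of its transform would be $o(e^{2|x|})$. The second uses a positive commutator, which contains the term $\Delta^2\phi$ and so requires control of the derivatives of $\phi$. Our main result shows that convexity alone is enough.

\begin{theorem}\label{T1}
There is an absolute constant $N$ with the following property. Let $\phi:\Rn\to\R$ be convex, $\phi_0,\phi_1:\Rn\to\R$ be measurable, $0<\theta<1$, $0<t<T$ and $u(t)=e^{it\Delta}u_0$, $u_0\in L^2(\Rn)$. If
\begin{equation}\label{hyp}
\phi\big((1-\tfrac tT)x+\tfrac tT\,y\big)\le(1-\theta)\phi_0(x)+\theta\phi_1(y)\quad\text{for all }x,y\in\Rn,
\end{equation}
then
\begin{equation}\label{main}
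\|e^{\phi}u(t)\|_2\le N^n\,\|e^{\phi_0}u_0\|_2^{1-\theta}\,\|e^{\phi_1}u(T)\|_2^{\theta}.
\end{equation}
If instead $\phi(x+2t\xi)\le(1-\theta)\phi_0(x)+\theta\phi_1(\xi)$ for all $x,\xi\in\Rn$, then
\begin{equation}\label{mainF}
\|e^{\phi}u(t)\|_2\le N^n\,\|e^{\phi_0}u_0\|_2^{1-\theta}\,\|e^{\phi_1}\widehat u_0\|_2^{\theta}.
\end{equation}
In particular, \eqref{A1} and \eqref{A2} hold with $M=N^n$ for every convex $\Phi:\Rn\to\R$.
\end{theorem}

Condition \eqref{hyp} has the form of the hypothesis in the Pr\'ekopa--Leindler inequality. It is what H\"older's inequality requires to give the analogue of \eqref{main} for an ensemble of classical free particles.

For \eqref{eq}, the case $\phi=\phi_0=\phi_1=\lambda\cdot x$ shows that an estimate like \eqref{main} can hold only if the solution has the following qualitative property.

\medskip
(P) {\it For each $\lambda\in\Rn$, if $\|e^{\lambda\cdot x}u(t)\|_2$ is finite at $t=0$ and at $t=T$, then it is bounded on $[0,T]$.}
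\medskip

For bounded potentials nothing else is needed.

\begin{theorem}\label{T2}
Let $V\in L^\infty(\Rn\times[0,T])$ be complex valued and let $u$ be a solution of \eqref{eq} with property {\rm(P)}. If $\phi,\phi_0,\phi_1$ are as in Theorem \ref{T1} and verify \eqref{hyp} with $\theta=t/T$, then
\[
\|e^{\phi}u(t)\|_2\le e^{N_n(1+T\|V\|_\infty)^2}\,\|e^{\phi_0}u(0)\|_2^{1-\theta}\,\|e^{\phi_1}u(T)\|_2^{\theta},
\]
where $N_n$ depends only on $n$. Every solution has property {\rm(P)} when
\begin{enumerate}
\item[$(a)$] $\|V\|_{L^1([0,T]:L^\infty(|x|>R))}\le\epsilon_0$ for some $R\ge0$, or
\item[$(b)$] $V$ does not depend on $t$.
\end{enumerate}
\end{theorem}

The next result shows that the hypotheses of Theorem \ref{T1} and the order of its constant cannot be improved.

\begin{theorem}\label{T3}
Let $V\equiv0$. In $(i)$ and $(ii)$, assume that the functions $\phi,\phi_0,\phi_1$ are continuous and $O(1+|x|^2)$.
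\begin{enumerate}
\item[$(i)$] Fix $s,\theta\in(0,1)$. If \eqref{main} holds with $M$ in place of $N^n$, for $t=sT$, all $T>0$ and all $u_0$, then \eqref{hyp} holds with $\phi-\log M$ in place of $\phi$.
\item[$(ii)$] The inequality
\begin{equation}\label{one}
\|e^\phi u(t)\|_2\le M\|e^\phi u(0)\|_2^{1-t/T}\|e^\phi u(T)\|_2^{t/T}
\end{equation}
holds with some $M$ independent of $u$ and of $0<t<T$ if and only if $\phi$ is the sum of a convex function and a bounded function.
\item[$(iii)$] There is $N_0>1$ such that, for every $n$, \eqref{one} fails with $M=N_0^n$ for some convex Lipschitz function $\phi$.
\item[$(iv)$] If $\phi$ is not required to be convex, \eqref{hyp} does not imply \eqref{main} with any constant independent of the weights, even when $n=1$.
\end{enumerate}
\end{theorem}

To prove Theorems \ref{T1} and \ref{T2} we test $u$ against Gaussian wave packets of complex frequency $\xi+i\lambda$, as in the FBI--Bargmann transform \cite{Fo}. This produces holomorphic functions in a strip. We then integrate in $\lambda$, following \cite{EKPV1}. Where $\phi$ has corners or large curvature, this counts the same point an unbounded number of times. The main observation is that, by the monotonicity of the subdifferential of $\phi$, the overcounting takes place only near a short piece of each side of the strip. There it can be removed, at a bounded cost, by a holomorphic multiplier in the manner of Carleman's quenching functions.

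Theorems \ref{T1} and \ref{T2} are proved in section \ref{S:2}, as consequences of the inhomogeneous estimate in Theorem \ref{T4}. Section \ref{S:3} contains the proof of Theorem \ref{T3}, two applications, and some comments on what is left open.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S:2}

We write $C$ for absolute constants and $C_n$ for constants depending only on $n$. Let $B$ be the closed ball of radius $\sqrt n$ centered at $0$, so that $1\le|B|\le C^n$. For a convex function $\phi(x,s)$ on $\R^{n+1}$, let $\phi^*(\mu,s)=\sup_x(\mu\cdot x-\phi(x,s))$ and set
\begin{gather*}
D(x,\mu,s)=\phi(x,s)+\phi^*(\mu,s)-\mu\cdot x\in[0,\infty],\\
D_\rho(x,\lambda,s)=\min_{\mu\in\lambda+\rho B}D(x,\mu,s),\\
S(x,s)=\{\mu:D(x,\mu,s)\le1\},\qquad m_r(x,s)=|rS(x,s)+B|,\quad r\ge0.
\end{gather*}
The set $S(x,s)$ is compact and convex, and it contains the subgradients of $\phi(\cdot,s)$ at $x$, which are the zeros of $D(x,\cdot,s)$. Thus $m_r\ge1$ and $m_r$ is nondecreasing in $r$. Moreover, $m_r$ is bounded when $\phi$ is Lipschitz, and it does not change when a function of $s$ is added to $\phi$. Weights are always evaluated at the same time as the function they multiply.

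\begin{theorem}\label{T4}
Let $\phi:\R^{n+1}\to\R$ be convex, $F\in L^\infty([-1,1]:L^2)$, and let $u\in C([-1,1]:L^2)$ solve $\p_su=\frac i2\Delta u+F$. Then, with $\sigma=1-|s|$,
\begin{multline*}
\|m_1^{1/2}e^\phi u(0)\|_2\le M\Big(\|e^\phi u(-1)\|_2+\|e^\phi u(1)\|_2\\
+\int_{-1}^1\sigma^{-1/2}\log\tfrac{e}{|s|}\;\|m_{\sqrt\sigma}^{1/2}\,e^\phi F(s)\|_2\,ds\Big),
\end{multline*}
where $M=C_n$. When $F\equiv0$, one can take $M=C^n$.
\end{theorem}

We need two lemmas. For $w\in\Rn$, $0<a\le1$ and $A\ge n$, define
\[
\Sigma(w,s;a,A)=\{\lambda: D_1(x,\lambda,s)+\tfrac14|x-w+a\lambda|^2\le A\text{ for some }x\in\Rn\}.
\]
These are the approximate solutions $\lambda$ of $\lambda\in\p_x\phi(w-a\lambda,s)$. The triangle inequality gives
\begin{equation}\label{incl}
\Sigma(w,s;a,A)\subset\Sigma(w',s;a,4A),\quad\text{when }|w-w'|\le\sqrt A.
\end{equation}
Part (b) of the next lemma is an approximate form of the uniqueness of the resolvent of a monotone operator \cite{Mi}.

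\begin{lemma}\label{L1}
{\rm(a)} For $0<r\le1$, $\ r^n\int e^{-D_{2/r}(x,\lambda,s)}\,d\lambda\le C_n\,m_r(x,s)$.

{\rm(b)} The diameter of $\Sigma(w,s;a,A)$ is at most $9\sqrt A/a$.
\end{lemma}

\begin{proof}
We omit $s$. Let $D(x,\mu_0)=0$ and $k\ge1$. By convexity,
\[
\{\lambda:D_{2/r}(x,\lambda)\le k\}\subset\mu_0+k(S(x)-\mu_0)+\tfrac2rB\subset\mu_0+\tfrac{2k}r\big(r(S(x)-\mu_0)+B\big).
\]
The last set has measure $(2k/r)^nm_r(x)$. Multiplying by $e^{1-k}$ and summing in $k$ gives (a).

For (b), let $\lambda,\lambda'\in\Sigma$, with corresponding points $x,x'$ and slopes $\mu\in\lambda+B$, $\mu'\in\lambda'+B$. Then
\[
(\mu-\mu')\cdot(x-x')=D(x,\mu')+D(x',\mu)-D(x,\mu)-D(x',\mu')\ge-2A,
\]
while $|x-x'+a(\mu-\mu')|\le4\sqrt A+2a\sqrt n\le6\sqrt A$. Hence $\rho=|\mu-\mu'|$ verifies $a\rho^2\le6\sqrt A\rho+2A$. This gives $\rho\le7\sqrt A/a$, and (b) follows.
\end{proof}

The function
\[
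g(x,s)=\pi^{-n/4}(1-is)^{-n/2}e^{-\frac{x\cdot x}{2(1-is)}}
\]
is entire in $x$ and solves $\p_sg=-\frac i2\Delta g$. For $f\in L^2$, $y,\xi,\lambda\in\Rn$ and $|s|\le1$, set
\begin{gather*}
W_sf(y,\xi,\lambda)=(2\pi)^{-n/2}\int f(x)\,g(x-y,s)\,e^{(\lambda-i\xi)\cdot x}\,dx,\\
\Psi(y,\lambda,s)=\inf_x\Big[\phi(x,s)-\lambda\cdot x-\tfrac12D_1(x,\lambda,s)+\sqrt n\,|x-y|+\tfrac18|x-y|^2\Big].
\end{gather*}
The value $\Psi=-\infty$ is allowed. Since $|g(x,s)|^2\le e^{-|x|^2/2}$ for real $x$,
\begin{equation}\label{Gamma}
e^{2\Psi(y,\lambda,s)+2\lambda\cdot x}|g(x-y,s)|^2\le e^{2\phi(x,s)-D_1(x,\lambda,s)}\,\Gamma(x-y),
\end{equation}
where $\Gamma(v)=e^{2\sqrt n|v|-|v|^2/4}\le e^{8n-|v|^2/8}$. In particular, $\int\Gamma\le C^n$. For $\chi=\chi(y,\xi,\lambda)\ge0$, write
\[
Q_s(f,\chi)=\iiint\chi\,e^{2\Psi(y,\lambda,s)}|W_sf(y,\xi,\lambda)|^2\,dy\,d\xi\,d\lambda .
\]

\begin{lemma}\label{L2}
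Let $0<r\le1$, and let $\phi$ and $m_r$ be evaluated at time $s$.

{\rm(a)} $Q_s(f,1)\le C_n\,r^{-n}\|m_r^{1/2}e^\phi f\|_2^2$.

{\rm(b)} If $\chi=\one_{\Sigma(y,s;a,A)}(\lambda)$, then $Q_s(f,\chi)\le\big(C\sqrt{A/n}/a\big)^n\|e^\phi f\|_2^2$.

{\rm(c)} If $\chi=\one_{\Sigma(y+b\xi,s';a,A)}(\lambda)$, with $s'\in\R$, $|b|\le2r$ and $A\ge4n$, then
\[
Q_s(f,\chi)\le C_n\big(\sqrt A/a\big)^n\|m_r^{1/2}e^\phi f\|_2^2.
\]
\end{lemma}

\begin{proof}
Plancherel's theorem and \eqref{Gamma} give
\[
\int e^{2\Psi}|W_sf|^2\,d\xi\le\int|f(x)|^2e^{2\phi(x,s)-D_1(x,\lambda,s)}\,\Gamma(x-y)\,dx.
\]
Integrate first in $\lambda$ and then in $y$. Part (a) follows from $D_1\ge D_{2/r}$ and Lemma \ref{L1}(a). Part (b) follows from $D_1\ge0$ and Lemma \ref{L1}(b).

To prove (c), fix $y$ and let $G=f\,g(\cdot-y,s)$, so that $W_sf=\widehat G(\xi+i\lambda)$. We abbreviate $\Psi(y,\lambda,s)$ as $\Psi(\lambda)$. Take a Schwartz function $\kappa\ge0$ with $\kappa\ge1$ on the unit ball and $\widehat\kappa$ supported in the unit ball, and set
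\[
\Theta(\xi,\lambda)=r^n\int\one_{\Sigma(y+b\xi',s';a,4A)}(\lambda)\,\kappa(r(\xi-\xi'))\,d\xi'.
\]
If $|\xi-\xi'|\le1/r$, then $|b(\xi-\xi')|\le2\le\sqrt A$. Thus \eqref{incl} and Lemma \ref{L1}(b) show that
\[
\chi\le C_n\Theta,\qquad\int\Theta(\xi,\lambda)\,d\lambda\le C_n(\sqrt A/a)^n\quad\text{for all }\xi.
\]
Partition $\Rn$ into cubes $q$ of side $r$ and center $x_q$, and let $G_q=G\one_q$. The function $\Theta(\cdot,\lambda)$ is bounded and nonnegative, and its spectrum lies in the ball of radius $r$. Hence the functions $\widehat G_q(\cdot+i\lambda)$ corresponding to cubes at distance greater than $r$ are orthogonal in $L^2(\Theta\,d\xi)$. Consequently,
\begin{equation}\label{orth}
\begin{aligned}
\iint\chi\,e^{2\Psi}|\widehat G|^2\,d\xi\,d\lambda&\le C_n\sum_q\iint\Theta\,e^{2\Psi}|\widehat G_q|^2\,d\xi\,d\lambda\\
&\le C_n(\sqrt A/a)^n\sum_q\int\sup_\lambda e^{2\Psi(\lambda)}|\widehat G_q(\xi+i\lambda)|^2\,d\xi.
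\end{aligned}
\end{equation}
Apply the sub-mean value inequality to the entire function $e^{i\eta\cdot x_q}\widehat G_q(\eta)$ on balls of radius $1/r$ in $\mathbb C^n$. With
\[
P_q(\nu)=\sup_{|\lambda-\nu|\le1/r}e^{2\Psi(\lambda)+2(\lambda-\nu)\cdot x_q},
\]
it gives
\[
\sup_\lambda e^{2\Psi(\lambda)}|\widehat G_q(\xi+i\lambda)|^2\le C_nr^{2n}\int_{|\xi'-\xi|\le1/r}\int P_q(\nu)|\widehat G_q(\xi'+i\nu)|^2\,d\nu\,d\xi'.
\]
By Plancherel's theorem, the integral in $\xi$ of the right hand side is at most
\begin{equation}\label{piece}
C_nr^n\int_q|f(x)|^2\int P_q(\nu)\,e^{2\nu\cdot x}|g(x-y,s)|^2\,d\nu\,dx.
\end{equation}
For $x\in q$ and $|\lambda-\nu|\le1/r$ we have $|(\lambda-\nu)\cdot(x_q-x)|\le\sqrt n$ and $D_1(x,\lambda,s)\ge D_{2/r}(x,\nu,s)$. So \eqref{Gamma} and Lemma \ref{L1}(a) bound \eqref{piece} by
\[
C_n\int_q|f|^2m_re^{2\phi}\,\Gamma(x-y)\,dx.
\]
Insert this in \eqref{orth} and integrate in $y$.
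\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
{\it Step 1. A Cauchy formula.} Fix $z,\xi,\lambda\in\Rn$ and let $\eta=\xi+i\lambda$. The function
\[
v_\zeta(x,s)=(2\pi)^{-n/2}e^{\zeta\,\xi\cdot\lambda}\,g(x-z+i\zeta\lambda-s\eta,s)\,e^{-i\eta\cdot x+is\,\eta\cdot\eta/2}
\]
is entire in the parameter $\zeta$. By Galilean invariance it solves $\p_sv=-\frac i2\Delta v$, so that $\frac d{ds}\int uv_\zeta\,dx=\int Fv_\zeta\,dx$ for fixed $\zeta$. From now on we write
\[
\zeta=s+i\tau,\qquad y=z+s\xi+\tau\lambda,\qquad U(\zeta)=\int u(x,s)\,v_\zeta(x,s)\,dx,
\]
for $|s|\le1$. The function $U$ is locally Lipschitz. Since $z-i\zeta\lambda+s\eta=y$ and $|e^{\zeta\xi\cdot\lambda+is\eta\cdot\eta/2}|=1$,
\[
|U|=|W_su(s)(y,\xi,\lambda)|,\qquad|\p_{\bar\zeta}U|=\tfrac12|W_sF(s)(y,\xi,\lambda)|.
\]
Both quantities grow at most exponentially in $\tau$. Let $\Lambda$ be holomorphic near the closed strip, with $p=\re\Lambda$ bounded above by a multiple of $1+|\tau|$. The Cauchy--Pompeiu formula for $Ue^{\Lambda+\zeta^2}$ gives
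\begin{equation}\label{cauchy}
e^{p(0)}|U(0)|\le\sum_{s=\pm1}\int e^{p-\tau^2}|W_su(s)|\,d\tau+\int_{-1}^1\!\int\frac{e^{p-\tau^2}}{|\zeta|}\,|W_sF(s)|\,d\tau\,ds.
\end{equation}

We shall take $p=H-h$, where $H$ is affine in $(s,\tau)$ and $h$ is a series of positive multiples of the harmonic functions
\[
h^\pm_{\omega,a}(\zeta)=\re\frac{a}{a+1\mp(\zeta-i\omega)},\qquad\omega\in\R,\ a>0.
\]
These are positive in the closed strip, where they verify
\begin{equation}\label{barrier}
h^\pm_{\omega,a}(0)\le a,\qquad h^\pm_{\omega,a}(\zeta)\ge\tfrac12\quad\text{if }|\zeta-(\pm1+i\omega)|\le a.
\end{equation}
Inequality \eqref{cauchy} holds for the partial sums of the series, and so for $h$ by dominated convergence.

\medskip
{\it Step 2. The choice of $H$.} Let $\mathcal A$ be the set of pairs $(z,\lambda)$ such that
\begin{equation}\label{adm}
x\in z+B\quad\text{and}\quad\lambda\in S(x,0)+B
\end{equation}
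for some $x$. Given $(z,\lambda)\in\mathcal A$, let $\mu$ minimize $D(z,\cdot,0)$ on $\lambda+B$. By the Hahn--Banach theorem there is an affine function $L\le\phi$ on $\R^{n+1}$ with $L(x,0)=\mu\cdot x-\phi^*(\mu,0)$. Define
\[
H(\zeta)=L(y,s)-\lambda\cdot y,\qquad d(s,\tau)=\min_x\big[\phi(x,s)-L(x,s)+\tfrac14|x-y|^2\big].
\]
The function $d$ is nonnegative, finite and convex on $\R^2$, hence continuous. The value $H(0)=\phi(z,0)-D_1(z,\lambda,0)-\lambda\cdot z$ does not depend on the choices of $\mu$ and $L$.

Let $x$ be any point verifying \eqref{adm}, and let $\mu'\in S(x,0)\cap(\lambda+B)$. The minimality of $\mu$ gives
\[
\phi(x,0)-L(x,0)=D(x,\mu,0)\le D(x,\mu',0)-(\mu-\mu')\cdot(x-z)\le3n.
\]
Therefore
\begin{equation}\label{d0}
d(0,0)\le4n,\qquad H(0)+\lambda\cdot x\ge\phi(x,0)-4n.
\end{equation}
Use Plancherel's theorem in $\xi$, and keep for each $x$ only the pairs $(z,\lambda)$ in \eqref{adm}. For these, $|g(x-z,0)|^2\ge C^{-n}$, and we obtain
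\begin{equation}\label{lower}
\int_{\mathcal A}\int e^{2H(0)}|U(0)|^2\,d\xi\,dz\,d\lambda\ge C^{-n}\|m_1^{1/2}e^\phi u(0)\|_2^2.
\end{equation}

For all $x$ and $s$ we have $\phi(x,s)-L(x,s)\ge D_1(x,\lambda,s)$ and $H(\zeta)\le L(x,s)-\lambda\cdot x+\sqrt n|x-y|$. The definitions of $\Psi$, $d$ and $\Sigma$ then show that
\begin{gather}
2H(\zeta)\le2\Psi(y,\lambda,s)-d(s,\tau),\label{HPsi}\\
d(s',\tau-a)\le A\quad\Longrightarrow\quad\lambda\in\Sigma(y+(s'-s)\xi,s';a,A).\label{good}
\end{gather}

\medskip
{\it Step 3. The sides of the strip.} For $j\ge0$, let
\[
I_j^\pm=\{\tau:\ d(\pm1,\tau)\le n2^j<d(\pm1,\tau-2^{-j})\}.
\]
The set $\{\tau:d(\pm1,\tau)\le n2^j\}$ is a closed interval. If $I_j^\pm$ is not empty, this interval has a finite left endpoint $\omega_j^\pm$, and $I_j^\pm\subset[\omega_j^\pm,\omega_j^\pm+2^{-j}]$. Omitting the terms with $I_j^\pm$ empty, define
\[
h_1=\sum_\pm\sum_{j\ge0}2n(j+1)\,h^\pm_{\omega_j^\pm,2^{-j}}.
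\]
By \eqref{barrier}, $h_1(0)\le16n$ and $h_1(\pm1+i\tau)\ge n(j+1)$ for $\tau\in I_j^\pm$.

Given $\zeta=\pm1+i\tau$, let $j\ge0$ be the least integer with $d(\pm1,\tau-2^{-j})\le n2^j$. By \eqref{good}, $\lambda\in\Sigma(y,\pm1;2^{-j},n2^j)$. If $j\ge1$, then either $\tau\in I_{j-1}^\pm$ or $d(\pm1,\tau)>n2^{j-1}\ge2n(j-1)$. In all cases $d+2h_1\ge2n(j-1)$ at $\zeta$. Hence, by \eqref{HPsi},
\begin{equation}\label{side}
e^{2H-2h_1}\le e^{2\Psi(y,\lambda,\pm1)}\sum_{j\ge0}e^{-2n(j-1)}\,\one_{\Sigma(y,\pm1;2^{-j},n2^j)}(\lambda).
\end{equation}
The right hand side depends only on $(y,\lambda)$, and not on the choices made above. For fixed $\tau$, we change variables from $z$ to $y$ and apply Lemma \ref{L2}(b). Since $2^{3/2}<e^2$, the norm in $L^2(dz\,d\xi\,d\lambda)$ of the resulting majorant of $e^{H-h_1}|W_{\pm1}u(\pm1)|$ is at most
\begin{equation}\label{sidenorm}
C^n\Big(\sum_{j\ge0}e^{-2nj}2^{3nj/2}\Big)^{1/2}\|e^\phi u(\pm1)\|_2\le C^n\|e^\phi u(\pm1)\|_2.
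\end{equation}
When $F\equiv0$, take $h=h_1$ in \eqref{cauchy}. Minkowski's inequality, \eqref{lower} and \eqref{sidenorm} prove the theorem with $M=C^n$.

\medskip
{\it Step 4. The source term.} For $k\ge60$, set
\[
a_k=2^{-k/(3n)},\qquad A_k=4nk,\qquad s_k^\pm=\pm(1-2^{-k/2}).
\]
Then $k2^{-k/2}\le a_k/2$. Let $\varpi_k^\pm$ be the left endpoint of the closed interval $J_k^\pm=\{\tau:d(s_k^\pm,\tau)\le A_k\}$. Omitting the terms for which $J_k^\pm$ is empty or unbounded below, define
\[
h_2=\sum_\pm\sum_{k\ge60}nk\,h^\pm_{\varpi_k^\pm,2a_k},\qquad h=h_1+h_2.
\]
By \eqref{barrier}, $h(0)\le C_n$. We claim that, if $\pm s>0$, $2^{-k-1}<\sigma\le2^{-k}$, $k\ge60$ and $|\tau|\le k$, then
\begin{equation}\label{layer}
e^{2H-2h}\le e^{2\Psi(y,\lambda,s)}\Big(e^{-nk}+\one_{\Sigma(y+(s_k^\pm-s)\xi,\,s_k^\pm;\,a_k,A_k)}(\lambda)\Big).
\end{equation}

If $d(s,\tau)>A_k$, this follows from \eqref{HPsi}. If $\tau-a_k\in J_k^\pm$, it follows from \eqref{HPsi} and \eqref{good}. Assume that neither holds. By \eqref{d0}, $d\le A_k$ at both $(0,0)$ and $(s,\tau)$, and hence on the segment which joins them. Thus $\tau'=\tau s_k^\pm/s$ lies in $J_k^\pm$, and
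\[
|\tau-\tau'|\le k(1-|s_k^\pm|)\le a_k/2.
\]
Since $\tau-a_k<\tau'$ and $\tau-a_k\notin J_k^\pm$, we have $\tau-a_k<\varpi_k^\pm\le\tau'$. It follows that $|\zeta-(\pm1+i\varpi_k^\pm)|\le a_k+\sigma\le2a_k$. Then $2h(\zeta)\ge nk$ by \eqref{barrier}, and \eqref{layer} is proved.

Let $r=\sqrt\sigma$ and $Y(s)=\|m_r^{1/2}e^\phi F(s)\|_2$, and note that $|s_k^\pm-s|\le2r$. By \eqref{layer} and parts (a) and (c) of Lemma \ref{L2}, the function $e^{H-h}|W_sF(s)|$ has a majorant whose norm in $L^2(dz\,d\xi\,d\lambda)$ is at most
\[
C_n\big(e^{-nk/2}2^{nk/4}+k^{n/4}2^{k/6}\big)Y(s)\le C_n\sigma^{-1/2}Y(s).
\]
When $|\tau|>k$ or $\sigma>2^{-60}$, we use only $H-h\le\Psi$ and Lemma \ref{L2}(a). They give the bound $C_n\sigma^{-n/4}Y(s)\le C_n2^{n|\tau|}Y(s)$. Finally,
\[
\int2^{n|\tau|}e^{-\tau^2}\frac{d\tau}{|\zeta|}\le C_n\log\frac e{|s|}.
\]
Since $h\ge h_1$, the bound \eqref{sidenorm} still applies. The theorem now follows from \eqref{cauchy}, \eqref{lower} and Minkowski's inequality.
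\end{proof}

The passage from the midpoint to all the intermediate times uses an elementary lemma; compare \cite{NgNi}.

\begin{lemma}\label{L3}
Let $q:[0,T]\to\R$ be bounded above and $c,\delta_0>0$. Suppose that
\begin{equation}\label{mid}
q(t)\le\tfrac12\big(q(t-\delta)+q(t+\delta)\big)+c,
\end{equation}
when $0<\delta\le\delta_0$ and $[t-\delta,t+\delta]\subset[0,T]$. Then
\[
q(t)\le(1-\tfrac tT)q(0)+\tfrac tTq(T)+c\,(2+T^2/\delta_0^2).
\]
\end{lemma}

\begin{proof}
We may assume that $q(0)=q(T)=0$. The function $\tilde q(t)=q(t)-2c\,t(T-t)/\delta_0^2$ verifies \eqref{mid} with $c-2c\delta^2/\delta_0^2$ in place of $c$. Let $K=\sup\tilde q\ge0$. The choice $\delta=\min\{t,T-t,\delta_0\}$ gives $K\le\max\{K/2+c,K-c\}$, and so $K\le2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, and of \eqref{main} when $\theta=t/T$]
We may assume that $u\not\equiv0$, so that $u(t)\ne0$ for all $t$. Free solutions have property (P) by (B).

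Let $\ell\le\phi$ be affine and $c_j=\inf(\phi_j-\ell)$, $j=0,1$. By \eqref{hyp}, $c_0$ and $c_1$ are finite and $(1-\theta)c_0+\theta c_1\ge0$. Thus the affine function
\[
(x,t')\mapsto\ell(x)+(1-\tfrac{t'}T)c_0+\tfrac{t'}Tc_1
\]
is at most $\phi_0$ at $t'=0$, at most $\phi_1$ at $t'=T$, and at least $\ell$ at $t'=t$. Now $\phi$ is the supremum of countably many such $\ell$. By monotone convergence, it suffices to prove the estimate for the weights $\psi(\cdot,0),\psi(\cdot,t),\psi(\cdot,T)$, where $\psi$ is the maximum of finitely many affine functions on $\R^{n+1}$. Set
\[
q(t)=\log\|e^{\psi}u(t)\|_2.
\]
Since $q(0)$ and $q(T)$ are finite, (P) shows that $q$ is bounded above.

Let $[t-\delta,t+\delta]\subset[0,T]$ and $K\in\R$. Apply Theorem \ref{T4} to $u(\sqrt{2\delta}\,x,t+\delta s)$, with the convex function $\psi(\sqrt{2\delta}\,x,t+\delta s)+Ks$. The source is $i\delta Vu$, and the dilation turns $m_r$ into $m_{r\sqrt{2\delta}}$. With $m_r$ now associated to $\psi$ in the original variables, we get
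\begin{multline}\label{scaled}
\|m_{\sqrt{2\delta}}^{1/2}\,e^\psi u(t)\|_2\le M\Big(e^{-K+q(t-\delta)}+e^{K+q(t+\delta)}\\
+Ce^{|K|}\delta\|V\|_\infty\sup_{|s|<1}\|m^{1/2}_{\sqrt{2\delta(1-|s|)}}\,e^\psi u(t+\delta s)\|_2\Big).
\end{multline}
We may assume that $M\ge1$.

If $V\equiv0$, optimizing in $K$ gives \eqref{mid} with $c=\log(2M)\le Cn$ and $\delta_0=T$. Lemma \ref{L3} then yields \eqref{main} for $\theta=t/T$.

In general, fix $I=[t_0-\delta_1,t_0+\delta_1]\subset[0,T]$, let $\delta(t)=\dist(t,\p I)$, and set
\[
X=\sup_{t\in I}\|m^{1/2}_{\sqrt{2\delta(t)}}\,e^\psi u(t)\|_2,\qquad E=e^{q(t_0-\delta_1)}+e^{q(t_0+\delta_1)}.
\]
The number $X$ is finite, because $q$ is bounded above and $\psi$ is Lipschitz. For $t$ in the interior of $I$, use \eqref{scaled} with $\delta=\delta(t)$. The supremum there is at most $X$, since $\delta(t+\delta s)\ge\delta(1-|s|)$. One of the points $t\pm\delta$ is an endpoint of $I$. Choose $K=\pm\log(4M)$ so that the other point carries the factor $1/(4M)$. Recalling that $m_0=|B|$ at the endpoints, we obtain
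\[
X\le(4M^2+|B|^{1/2})E+\tfrac14X+CM^2\delta_1\|V\|_\infty X.
\]
Hence $e^{q(t_0)}\le X\le C_nE$, provided that $\delta_1\|V\|_\infty\le1/C_n$. Apply this to $\psi$ plus a linear function of $t$ and optimize. The result is \eqref{mid} with $c=C_n$ and $\delta_0=1/(C_n\|V\|_\infty)$, and Lemma \ref{L3} gives the inequality in Theorem \ref{T2}.

It remains to verify (P). In case $(a)$, apply (B) with the potential $V\one_{|x|>R}$ and the source $iV\one_{|x|\le R}\,u$. In case $(b)$ we use the parabolic regularization of \cite{EKPV2}. Plancherel's theorem for $V=0$, followed by the Dyson series along the segment $[0,z]$, shows that
\[
\|e^{\lambda\cdot x}e^{z(\Delta+V)}f\|_2\le e^{|\lambda|^2|z|^2/\re z+|z|\|V\|_\infty}\|e^{\lambda\cdot x}f\|_2,\qquad\re z>0.
\]
The function $u_\epsilon(t)=e^{\epsilon(\Delta+V)}u(t)=e^{(\epsilon+it)(\Delta+V)}u(0)$ solves \eqref{eq}. Its norm $\|e^{\lambda\cdot x}u_\epsilon(t)\|_2$ is bounded on $[0,T]$ for each $\epsilon>0$, and is bounded uniformly in $0<\epsilon\le1$ at $t=0$ and $t=T$. The argument above, with $\psi=\lambda\cdot x$, applies to $u_\epsilon$ and makes the bound on $[0,T]$ uniform in $\epsilon$. Fatou's lemma gives (P).
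\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We reduce to the case just proved by the Appell transformation, as in \cite{EKPV1,EKPV2}. Set
\[
t'=\frac{1-\theta}{1/t-1/T},\qquad T'=\frac{t'}\theta,\qquad v_0=e^{\frac i4(\frac1t-\frac1{t'})|x|^2}u_0,\qquad v(\cdot)=e^{i\,\cdot\,\Delta}v_0.
\]
Then $1/t'-1/T'=1/t-1/T$. The formula
\[
|e^{it\Delta}f(x)|=(2t)^{-n/2}\,\big|(e^{i|\cdot|^2/4t}f)^\wedge(x/2t)\big|
\]
shows that
\[
\|e^{\phi(tx/t')}v(t')\|_2=\|e^\phi u(t)\|_2,\qquad\|e^{\phi_1(Tx/T')}v(T')\|_2=\|e^{\phi_1}u(T)\|_2.
\]
Also $|v_0|=|u_0|$ and
\[
\tfrac t{t'}\big((1-\theta)x+\theta y\big)=(1-\tfrac tT)x+\tfrac t{T'}\,y.
\]
So the functions $\phi(tx/t')$, $\phi_0(x)$ and $\phi_1(Tx/T')$ verify \eqref{hyp} for the times $t',T'$, where $\theta=t'/T'$. This proves \eqref{main}.

For \eqref{mainF}, make the same choices with $1/T=0$ and use the weight $\phi_1(x/2T')$, for which $\|e^{\phi_1(x/2T')}v(T')\|_2=\|e^{\phi_1}\widehat u_0\|_2$.

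The last assertion follows from the convexity of $\Phi$ and the identities
\begin{align*}
\frac{(1-\frac tT)x+\frac tTy}{\alpha t+\beta}&=(1-\theta_T)\frac x\beta+\theta_T\frac y{\alpha T+\beta},\\
\frac{x+2t\xi}{\alpha t+\beta}&=(1-\theta_\infty)\frac x\beta+\theta_\infty\frac{2\xi}\alpha.\qedhere
\end{align*}
\end{proof}

\section{Further results. Optimality and applications}\label{S:3}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T3}]
$(i)$ Given $x,y\in\Rn$, take
\[
u_0(w)=(\pi T)^{-n/4}e^{-|w-x|^2/2T+i(y-x)\cdot w/2T}.
\]
For $0\le\rho\le1$, $|u(\cdot,\rho T)|^2$ is the Gaussian probability density with mean $(1-\rho)x+\rho y$ and covariance $\frac T2(1+4\rho^2)I$. As $T\to0$, the three norms in \eqref{main} tend to $e^{\phi((1-s)x+sy)}$, $e^{\phi_0(x)}$ and $e^{\phi_1(y)}$.

$(ii)$ Sufficiency follows from Theorem \ref{T1}. Conversely, we may assume that $M\ge1$, and $(i)$ gives
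\[
\phi((1-s)x+sy)\le(1-s)\phi(x)+s\phi(y)+\log M
\]
for all $x,y$ and $s\in(0,1)$. We conclude as in \cite{HyUl}. By iteration, Jensen's inequality for $n+2$ points holds with an error $(n+1)\log M$. By Carath\'eodory's theorem, $\phi$ differs from its convex envelope by at most this amount.

$(iii)$ Let $n=1$, $u_0=(1+x^2)e^{-x^2/2}$ and $I(t)=\int e^{2\epsilon|x|}|u(x,t)|^2\,dx$. The solution is a polynomial times a Gaussian, so $I$ is smooth. It is also even, because $u_0$ is real. At $t=0$,
\[
\p_t^2|u|^2=2(u_0'^{\,2}-u_0u_0'')''.
\]
Since $(e^{2\epsilon|x|})''$ is $4\epsilon^2e^{2\epsilon|x|}$ plus a point mass $4\epsilon$ at the origin, and $u_0(0)=u_0''(0)=1$, $u_0'(0)=0$, we find
\[
I''(0)=-8\epsilon+O(\epsilon^2).
\]
Fix $\epsilon,\delta>0$ small enough that $I(\pm\delta)<I(0)$, and let $1<N_0<(I(0)/I(\delta))^{1/2}$. In $\Rn$, take $\phi=\epsilon\sum_j|x_j|$, the solution $\prod_ju(x_j,t-\delta)$, $T=2\delta$ and $t=\delta$.

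$(iv)$ We use the commuting translations which underlie the Zak transform \cite{Za}. Let $n=1$, $T=1/(4\pi)$, $t=T/2$, $\theta=1/2$, $K>4$ and
\[
\phi_0(x)=\phi_1(x)=K\dist(x,\mathbb Z),\qquad\phi(x)=\tfrac K2\dist(2x,\mathbb Z).
\]
Then \eqref{hyp} holds. With $X_t=x-2it\p_x$, we have $\|e^\phi u(t)\|_2=\|e^{\phi(X_t)}u_0\|_2$. By the Weyl relations, the unitary operators $U_0=e^{2\pi iX_0}$ and $U_1=e^{2\pi iX_T}$ commute, and
\[
e^{4\pi iX_{T/2}}=-U_0U_1.
\]
Conjugation by $e^{iaX_0}e^{ibX_T}$ multiplies $U_0$ and $U_1$ by arbitrary unimodular constants, so their joint spectrum is the whole torus. Choose a unit vector $u_0$ whose joint spectral measure is supported where both arguments are at most $2\pi/K$ in absolute value. The two norms on the right of \eqref{main} are then at most $e$. Because of the minus sign above, $\|e^\phi u(T/2)\|_2\ge e^{K/4-1}$. Let $K\to\infty$.
\end{proof}

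\subsection{Convex sets and products of solutions}

The first application locates the mass of a solution at the intermediate times. When the sets are points and $h$ is quadratic, it is an estimate of the type obtained in \cite{EKPV1} from Galilean invariance.

\begin{corollary}
Let $K_0,K_1\subset\Rn$ be nonempty convex sets, $0<\theta<1$, $K=(1-\theta)K_0+\theta K_1$, and let $h:[0,\infty)\to\R$ be convex and nondecreasing. Then every free solution verifies
\[
\|e^{h(\dist(x,K))}u(\theta T)\|_2\le N^n\|e^{h(\dist(x,K_0))}u(0)\|_2^{1-\theta}\|e^{h(\dist(x,K_1))}u(T)\|_2^{\theta}.
\]
The same holds for the solutions in Theorem \ref{T2}, with the constant given there.
\end{corollary}

\begin{proof}
The function $h(\dist(\cdot,K))$ is convex, and \eqref{hyp} follows from
\[
\dist((1-\theta)x+\theta y,K)\le(1-\theta)\dist(x,K_0)+\theta\dist(y,K_1).\qedhere
\]
\end{proof}

The second application extends the interaction inequalities of \cite{EKPV1}.

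\begin{corollary}
Let $u,v$ be free solutions, let $\Phi:\Rn\to\R$ be convex, and set
\[
J(t)=\big\|e^{\Phi(\frac{x-y}{\alpha t+\beta})}u(x,t)\,v(y,t)\big\|_{L^2(\R^{2n})}.
\]
Then $J(t)\le N^{2n}J(0)^{1-\theta_T}J(T)^{\theta_T}$ for $0<t<T$.
\end{corollary}

\begin{proof}
The product $u(x,t)v(y,t)$ is a free solution in $\R^{2n}$, and $\Phi(x-y)$ is convex there. Apply Theorem \ref{T1}.
\end{proof}

\subsection{Final remarks}

By Theorems \ref{T1} and \ref{T3}$(iii)$, the best constant in \eqref{main} lies between $N_0^n$ and $N^n$. We have not determined it. In particular, the value $1$ in (A) is a special property of the weights considered there.

Theorem \ref{T3}$(i)$ shows that \eqref{hyp} is the optimal condition among estimates which hold uniformly in $T$. For one prescribed $T$, a larger intermediate weight may be admissible. For Gaussian weights the largest one is found in \cite[Theorem 3]{EKPV3}, and that result is not contained in ours. We do not solve the corresponding problem for general convex weights.

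\end{document}
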